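# Fields of moduli of three-point $G$-covers with arbitrary $p$-Sylow: an existence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which $p$-adic fields occur in fields of moduli of three-point $G$-covers when a $p$-Sylow subgroup of $G$ is restricted. A finite extension of $\mathbb Q_p$ occurs for some $G$ with abelian $p$-Sylow of exponent dividing $p^n$ if and only if its upper ramification jumps are at most $n-1+\frac1{p-1}$. More generally, for odd $p$, every nontrivial finite $p$-group $P$ has a threshold. Covers whose $p$-Sylow embeds in a power of $P$ produce every field of conductor below the threshold, and none above it.

## 1. Introduction

### 1.1. Overview

Let $f:Y\to\mathbb P^1$ be a $G$-Galois cover branched only at $0,1,\infty$. Several theorems limit the ramification of $p$ in the field of moduli of $f$ in terms of a $p$-Sylow subgroup of $G$. The prime $p$ is unramified if this subgroup is trivial [Be], and at most tamely ramified if it has order $p$ ([We], building on [Ra2]).

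When the subgroup is cyclic of order $p^n$, Obus proved that the $n$th upper ramification groups vanish in two cases. In the first, $G$ is $p$-solvable [Ob1]. In the second, the normalizer acts through an involution and the branching indices satisfy mild conditions [Ob2]. He asks whether these hypotheses can be removed [Ob2, Questions 9.1, 9.2]. The abelian counterpart is Fontaine's bound $n-1+\frac1{p-1}$ for finite flat commutative group schemes over $\mathbb Z_p$ killed by $p^n$ [Fo].

All of these results give necessary conditions. Our aim is a condition that is also sufficient. We show that, once the rank of the $p$-Sylow subgroup may grow, the conductor is the only local obstruction.

Belyi's theorem implies that every number field lies in the field of moduli of some three-point $G$-cover. Locally, resolution of nonsingularities ([Le], [MT]) gives covers whose stable reduction detects any prescribed disk. In those constructions the $p$-Sylow subgroup is as large as the argument requires. Here its exponent must be the least one that the conductor allows.

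### 1.2. Main results

Fields of moduli are taken relative to $\mathbb Q_p$, so they are completions of the usual ones. The *conductor* $h_L$ of a finite extension $L/\mathbb Q_p$ is the greatest upper jump of its Galois closure, or $0$ if $L$ is unramified.

Let $P$ be a nontrivial finite $p$-group. A three-point $G$-cover has *type $P$* if a $p$-Sylow subgroup of $G$ embeds in some power $P\times\dots\times P$. Thus type $\mathbb Z/p^n$ means that the $p$-Sylow subgroup is abelian of exponent dividing $p^n$.

**Theorem 1.1.** *Let $p$ be any prime and $n\ge1$. Suppose that $P$ has exponent $p^n$ and that its subgroups of index at most $p^n$ intersect trivially. A finite extension $L/\mathbb Q_p$ is contained in the field of moduli of a three-point cover of type $P$ if and only if*
$$h_L\le n-1+\frac1{p-1}.$$
*In that case the cover can be chosen with solvable Galois group.*

The hypotheses hold for abelian groups of exponent $p^n$, and for a $p$-Sylow subgroup of $S_d$ with $p^n\le d<p^{n+1}$.

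**Theorem 1.2.** *Let $p$ be odd and let $P$ be any nontrivial finite $p$-group. There is a real number $u(P)>0$ with the following properties.*

1. *The field of moduli of every cover of type $P$ has conductor at most $u(P)$.*
2. *Every finite extension $L/\mathbb Q_p$ with $h_L<u(P)$ is contained in such a field of moduli.*

*Explicitly, $u(P)+1$ is the supremum of the generic conductors (Definition 3.4) of the covers of type $P$.*

Write $\Gamma=\operatorname{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$. Let $\Pi_n$ be the largest quotient of the geometric fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$ whose $p$-Sylow subgroups are abelian of exponent dividing $p^n$.

**Corollary 1.3.** *Let $n\ge1$ and $u=n-1+\frac1{p-1}$.*

1. *The kernel of $\Gamma\to\operatorname{Out}(\Pi_n)$ is the ramification group $\Gamma^{u+}$.*
2. *If $v_p(|G|)=n$, the field of moduli of every three-point $G$-cover has conductor at most $u$.*

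**Remark 1.4.**

1. For odd $p$ we have $u<n$. So Corollary 1.3 (2) answers the two questions of Obus, without assuming cyclicity. For $p=2$, a group with cyclic $2$-Sylow is $2$-solvable, and [Ob1] applies.
2. For example, $\mathbb Q_3(\sqrt[3]2)$ has conductor $1/2$ and occurs for type $\mathbb Z/3$. The field $\mathbb Q_3(\sqrt[3]3)$ has conductor $3/2$, so it occurs for type $\mathbb Z/9$ but not for type $\mathbb Z/3$.
3. Powers of $P$ must be allowed, since a $p$-Sylow subgroup of order $p$ gives only tame fields [We].

The heart of the paper is the existence proof. We start with one cover $f$ of type $P$ and pull it back along two algebraic functions $w_1,w_2$ with prime-to-$p$ monodromy. This does not change the type. On one residue disk we make $w_2-w_1$ approximate a multiple of $E(z^q)$, where $E$ is an Eisenstein polynomial for $L$ and $q$ is a large power of $p$.

The two pullbacks then agree near the roots of $E(z^q)$ and differ slightly farther away. This forces a component of positive genus in the stable reduction of their product. The position of that component determines a uniformizer of $L$. The idea of creating genus by approximating a local model comes from [Le].

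### 1.3. Section-by-section summary and walkthrough

Section 2 contains a lemma on $\mu_p$-torsors, and §3 treats covers of disks. In §4 we relate disks to ramification groups and to fields of moduli. In §5 we construct the functions $w_i$. The upper bound is proved in §6, and the main theorems in §7. Section 8 lists what remains open. The existence proof does not use §6, which is the only place where perfectoid spaces appear.

### 1.4. Notation and conventions

Let $k=\overline{\mathbb F}_p$, $W=W(k)$, $K_0=W[1/p]$ and $C=\mathbb C_p$, with $v(p)=1$. Put $\Lambda=\frac p{p-1}$. For a function on an affinoid, $v$ denotes the valuation attached to the supremum norm. The disk $\{v(T-a)\ge\rho\}$ has *depth* $\rho$. A *point of positive genus* of a Berkovich curve is a type 2 point whose residue curve has positive genus.

The groups $\Gamma^u$ are numbered as in [Se, IV]. Thus $\Gamma^0$ is the absolute Galois group of $K_0$, and $\Gamma^{u+}$ is the closure of $\bigcup_{u'>u}\Gamma^{u'}$. Conductors over $K_0$ are defined in the same way as over $\mathbb Q_p$.

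Let $X=\mathbb P^1_C$, with coordinate $t$. A *cover* of $X$ is connected, Galois, and étale outside $\{0,1,\infty\}$. Its *cusps* are the points above $0,1,\infty$. An element $\sigma\in\Gamma$ *fixes* a $G$-cover $f$ if $f^\sigma\cong f$ as $G$-covers. In that case it fixes every quotient of $f$. The field of moduli is the fixed field of all such $\sigma$. A compositum of covers of type $P$ has type $P$.

The letter $\ell$ denotes an odd prime different from $p$. "Almost all" means all but finitely many.

## 2. Splitting of $\mu_p$-torsors

The next proof removes $p$th powers from a Kummer equation, as in [Ma] and [Ob2, Lemma 2.1].

**Lemma 2.1.** *Let $F\in C\langle T\rangle$ with $v(F)>\Lambda/2$. If $1+bF$ is a $p$th power for every $b\in W$, then $v(F-F(0))>\Lambda$.*

*Proof.* For $x,y$ of valuation greater than $\Lambda/2$, write $x\sim y$ if $(1+x)/(1+y)$ is a $p$th power. We have $x\sim0$ if $x$ is constant or $v(x)>\Lambda$. Hence $\sim$ is compatible with addition. For $e\in C$ with $\Lambda/2<v(e)\le\Lambda$, expanding $(1+e^{1/p}T^i)^p$ gives
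$$eT^{pi}\sim-pe^{1/p}T^i,$$
because the remaining terms have valuation at least $1+2v(e)/p>\Lambda$. The new coefficient again has valuation in $(\Lambda/2,\Lambda]$.

Delete from $F$ its constant term and all terms of valuation greater than $\Lambda$, and suppose that something remains. Repeated use of the relation gives $bF\sim F_b$, where $F_b$ is a polynomial with only prime-to-$p$ exponents. Its coefficient of $T^i$ is a finite sum $\sum_s b^{1/p^s}e_{i,s}$. Here $e_{i,s}$ comes from the term of degree $ip^s$, is independent of $b$, and has valuation at most $\Lambda$.

Take $i$ for which this sum is nonempty. Its terms of least valuation define a nonzero polynomial over $k$ in a $p$-power root of $\bar b$. So $v(F_b)\le\Lambda$ for some $b$.

For this $b$, write $1+F_b=(1+x)^p$ with $x(0)=0$. Then $0<v(x)\le\frac1{p-1}$. After scaling $x$ and $F_b$, the reduction of $F_b$ is $\bar x^p+\varepsilon\bar x$, with $\varepsilon\in k$ and $\bar x$ nonconstant. Its degree is divisible by $p$, a contradiction. ∎

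## 3. Covers of disks

### 3.1. Disks covering disks

The first three lemmas are known in various forms; see [Te], [DR] and [Ra1], respectively.

**Lemma 3.1.** *Let $\varphi:D_1\to D$ be finite étale and Galois with group $I\ne1$. Suppose that $D_1$ and $D$ are both open unit disks or both closed unit disks, and let $y$ be the coordinate on $D_1$.*

1. *For $g\neq1$, the valuation $\lambda_g=v(gy-y)$ is constant on $D_1$. Put $\lambda_1=\infty$.*
2. *A closed disk of depth $\rho$ in $D_1$ maps onto a disk of depth $\sum_{g\in I}\min(\rho,\lambda_g)$, and is a component of its preimage.*
3. *The cover splits over a closed subdisk of $D$ if and only if the depth of that subdisk exceeds*
$$c(\varphi):=\sum_{g\ne1}\lambda_g+\max_{g\ne1}\lambda_g.$$

*Proof.* The function $gy-y$ has no zero, which gives (1). For fixed $y'$, the functions $\varphi(y)-\varphi(y')$ and $\prod_g(y-gy')$ have the same zeros and supremum norm $1$. Hence $v(\varphi(y)-\varphi(y'))=\sum_gv(y-gy')$, which gives (2). The disk in (2) has trivial stabilizer exactly when $\rho>\lambda_g$ for all $g\ne1$, which gives (3). ∎

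**Lemma 3.2.** *Suppose that the disks are open, and that $I$ is a $p$-group whose subgroups of index at most $p^n$ intersect trivially. Then $c(\varphi)\le n+\frac1{p-1}$.*

*Proof.* It suffices to show, for each $Q\le I$ of index $d\le p^n$, that $\psi:D_1/Q\to D$ splits over disks of depth greater than $n+\frac1{p-1}$. The quotient $D_1/Q$ is an open disk. Center the coordinates at any point of it and at its image, and write $\psi=\sum_{i\ge1}a_iy^i$.

The coefficient $a_d$ is a unit. Since $\psi'$ has no zero, $v(a_1)\le v(ia_i)$ for all $i$. In particular $v(a_1)\le n$. As $v(i)\le\frac{i-1}{p-1}$, the linear term dominates when $v(y)>\frac1{p-1}$. So $\psi$ maps this region isomorphically onto $\{v>v(a_1)+\frac1{p-1}\}$. ∎

**Lemma 3.3.** *Let $V\to D$ be a connected finite étale Galois cover of a closed disk, whose group is a $p$-group. If $V$ has no point of positive genus, then $V$ is a closed disk.*

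*Proof.* By induction we may assume that the degree is $p$. The quotient of the minimal semistable formal model of $V$ is a semistable model of $D$ [Ra1, Appendice]. Its special fiber is an affine line with trees of projective lines attached. Since the action on $V$ is free, nodes lie over nodes.

Let $B$ be an end component of one of the trees, or the affine line if there are no trees. Let $B^\circ\cong\mathbb A^1$ be $B$ without its node. By purity, the cover of $B^\circ$ is split, radicial, or a connected Artin–Schreier cover. In each case every component above $B^\circ$ has exactly one point at infinity. It has genus zero by hypothesis.

If $B$ were an end component, a component above it could be contracted, contrary to minimality. So there are no trees, the special fiber of $V$ is $\mathbb A^1$, and $V$ is a disk. ∎

### 3.2. The generic conductor

Let $f:Y\to X$ be a cover. Fix a point $y_0$ above the Gauss point, with inertia group $I$, which is a $p$-group. Choose a rational function $y$ whose reduction is a separating element of the residue field at $y_0$.

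Almost all residue disks at $y_0$ are open disks with stabilizer $I$ and with coordinate $y$ minus a constant. On almost all of them, $v(gy-y)$ takes its value at $y_0$. So the number $c(\varphi)$ is the same above almost all residue disks of $X$. The finite set of exceptions does not grow when $C$ is enlarged.

**Definition 3.4.** This common value is the *generic conductor* $c(f)$. We set $c(f)=0$ if $I=1$. Let $c(P)$ be the supremum of $c(f)$ over the covers of type $P$.

The cover $y^{p^n}=t$ has generic conductor $n+\frac1{p-1}$, so $c(P)>1$. By Lemma 3.2, $c(P)$ is finite, and
$$c(P)\le n+\tfrac1{p-1}\quad\text{if the subgroups of index }\le p^n\text{ in }P\text{ intersect trivially.}\tag{3.1}$$

The next lemma is a form of Dwork's transfer principle.

**Lemma 3.5.** *Let $U$ be the closed unit disk with finitely many residue disks removed, defined over a complete subfield of $C$. Let $\mathcal T\to U$ be a $G$-torsor. Suppose that, in almost all residue disks, $\mathcal T_C$ splits over every disk of depth greater than $c\ge0$.*

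*Let $m>c$ be rational. On $\{(x,x')\in U^2: v(x-x')\ge m\}$ there is a unique isomorphism $\mathrm{pr}_1^*\mathcal T\cong\mathrm{pr}_2^*\mathcal T$ that is the identity on the diagonal. It satisfies the cocycle condition.*

*Proof.* Extend $\partial=d/dx$ to $\mathcal O(\mathcal T)$, and let $b\in\mathcal O(\mathcal T)$. Cauchy's estimate gives $v(\partial^jb/j!)\ge v(b)-jc$ at all points above almost all residue disks. These points compute the supremum norm, because the Shilov boundary lies over the Gauss point.

Hence $b\mapsto\sum_j(\partial^jb/j!)(x'-x)^j$ converges and defines the isomorphism. Every component of the region meets the diagonal, which gives uniqueness. The same argument on triples gives the cocycle condition. ∎

At depth $c(f)$, the failure to split is detected by a linear Kummer equation.

**Lemma 3.6.** *Let $f:Y\to X$ be a cover with $c=c(f)>0$. There are a finite map of curves $Z\to Y$, a rational function $a$ on $Z$, and a number $m_1<c$ with the following property.*

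*For almost all residue disks $\mathbb D$ of $X$, some component $\mathbb E\subset Z^{\rm an}$ of the preimage of $\mathbb D$ is an open disk on which $a$ has constant valuation $\Lambda-c$. Moreover, with $\delta=t(y)-t(y')$, the function $1+a(y')\delta$ is a $p$th power on*
$$\{(y',y)\in\mathbb E\times Y^{\rm an}: v(\delta)\ge m_1\}.$$

*Proof.* Let $C'$ be a completed algebraic closure of $C(t)$ for the Gauss valuation. Then $t$ is a $C'$-point of $X$ in a nonexceptional residue disk. Let $B=\{v(\delta)\ge c\}$ be the disk of depth $c$ around it.

By Lemma 3.1, a component above $B$ is a disk whose stabilizer is nontrivial and acts faithfully by translations on its reduction. So this component has a degree $p$ quotient whose reduction is an Artin–Schreier cover of conductor $1$. The torsor of $p$th roots of $1+a\delta$ has the same reduction for a suitable $a$ with $v(a)=\Lambda-c$. By density we may take $a$ algebraic over $C(t)$.

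Étale covers lift uniquely, and the components above $B$ are isomorphic to one another. So $1+a\delta$ has a $p$th root on the whole preimage of $B$. Approximate this root by a function $R=\sum_ir_ib_i$, with $r_i$ algebraic over $C(t)$ and $b_i$ regular on $Y\setminus f^{-1}(\infty)$. Choose $Z$ whose function field contains $C(Y)$, $a$ and the $r_i$. The valuation of $C'$ defines a point $y_0'\in Z^{\rm an}$ over the Gauss point.

The open conditions
$$v(a\delta)>0,\qquad v(1+a\delta-R^p)>\Lambda$$
hold at all points of $(Z\times Y)^{\rm an}$ that lie over $y_0'$ and satisfy $v(\delta)\ge c$. By compactness they hold over a neighborhood of $y_0'$ for $v(\delta)\ge m_1$, with some $m_1<c$. They imply that $1+a\delta$ is a $p$th power there. Finally, a neighborhood of $y_0'$ contains almost all residue disks at $y_0'$. ∎

## 4. The Galois action on disks

We use the following description of the ramification filtration ([AS, Theorem 3.3, Proposition 3.7]; see also [De]).

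**Lemma 4.1.** *Let $E\in W[T]$ be Eisenstein and let $m>1$ be rational. The set $\{v(E(T))\ge m\}$ is a finite disjoint union of closed disks. Two roots of $E$ lie in the same disk if and only if they are conjugate under $\Gamma^{m-1}$.*

For example, let $b\in1+pW^\times$ and $E=(1+T)^{p^n}-b$. The roots lie in distinct disks exactly when $m>n+\frac1{p-1}$. Hence
$$K_0(b^{1/p^n})/K_0\text{ has conductor exactly }n-1+\tfrac1{p-1}.\tag{4.1}$$

The next argument is familiar from anabelian geometry (cf. [PS]).

**Lemma 4.2.** *Let $Y\to X$ be a cover. Let $Y'\to Y$ be the maximal abelian cover of exponent $\ell$ that is étale outside the cusps. Suppose that $\sigma\in\Gamma$ fixes $Y'\to X$. Then the action of $\sigma$ on $X$ lifts to a semilinear automorphism of $Y$ that fixes every cusp and every point of positive genus.*

*Proof.* By hypothesis $\sigma$ lifts to an automorphism $\tilde\sigma$ of $Y'$ commuting with $\operatorname{Gal}(Y'/X)$. It descends to $Y$. For $y\in Y^{\rm an}$, the points $y$ and $\tilde\sigma y$ have the same decomposition group in $\operatorname{Gal}(Y'/Y)$. It remains to see that these groups separate the points in question.

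Given two cusps, there is a $\mathbb Z/\ell$-cover branched exactly at the first and at a third cusp.

Given a component of positive genus in a semistable reduction of $Y$, there is an étale $\mathbb Z/\ell$-cover of the special fiber that is connected over its normalization and split over the other normalized components. This cover lifts to $Y$. ∎

If $Y\to X$ has type $P$, or has solvable group, then the same is true of $Y'\to X$.

## 5. Approximation by prime-to-$p$ covers

Put $z=1/t$ and fix an algebraic closure of $C((z))$. Inside it, let $\mathcal O$ be the ring of functions that are regular outside the cusps on some cover with solvable group of order prime to $p$. We call the units of $\mathcal O$ *tame units*. If $p\nmid M$, an $M$th root of a tame unit is a tame unit.

Give $W[[z]]$ its $(p,z)$-adic topology.

**Proposition 5.1.** *Let $p\nmid M$, let $\zeta\ne1$ be an $M$th root of unity, and put $w_1=\zeta(1-z)^{1/M}\in W[[z]]$. Then $w_1$ and $1-w_1$ are tame units. Let $w\in W[[z]]$ be congruent to $w_1$ modulo $z^2$.*

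1. *The series $w$ is a limit of tame units $w_2\in W[[z]]$.*
2. *If $p$ is odd, the $w_2$ can be chosen so that $1-w_2$ is also a tame unit.*

*Proof.* We alternate root extractions with Möbius transformations, as in [AI].

Let $\mathcal A=zW[[z]]^\times$, a group under composition. Let $\mathcal H$ be the set of $\gamma\in\mathcal A$ such that $\gamma$ and $1-\gamma$ are tame units. It contains $z$. Put
$$\Sigma=\{\varphi\in\mathcal A:\varphi\circ\overline{\mathcal H}\subset\overline{\mathcal H}\}.$$
Every element of $\mathcal A$ has finite order modulo $(p^r,z^r)$. So the closed monoid $\Sigma$ is a group. It is contained in $\overline{\mathcal H}$.

*Step 1: some elements of $\Sigma$.* Let $\gamma\in\mathcal H$ and $p\nmid N$. Put $x=(1-\gamma)^{1/N}$ and $\gamma_N=1-x$. For $\eta\in\mu_N$, the element $x-\eta$ divides $x^N-1=-\gamma$ in $\mathcal O$, so it is a tame unit. In particular $\gamma_N\in\mathcal H$, and $1-(1-z)^{1/N}\in\Sigma$. Taking $N=M$, we also see that
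$$w_1\circ\gamma\ \text{ and }\ 1-w_1\circ\gamma\ \text{ are tame units for all }\gamma\in\mathcal H.\tag{5.1}$$

Let $A_N=\{0,1\}\cup\{1/(1-\eta):\eta\in\mu_N,\ \eta\ne1\}$. Then $1-\alpha\gamma_N$ is a tame unit for each $\alpha\in A_N$. The union $A$ of the $A_N$ is a set of representatives of $k$ in $W$. For distinct $\alpha,\beta\in A$, put
$$\varphi_{\alpha\beta}=\frac{(\beta-\alpha)z}{1-\alpha z},\qquad\text{so that}\qquad1-\varphi_{\alpha\beta}=\frac{1-\beta z}{1-\alpha z}.$$
If $\alpha,\beta\in A_N$, then $\varphi_{\alpha\beta}\circ\gamma_N\in\mathcal H$. Let $N$ tend to $1$ in $\mathbb Z_p$ through integers with $\alpha,\beta\in A_N$. Then $\gamma_N\to\gamma$, and so $\varphi_{\alpha\beta}\in\Sigma$.

In the coordinate $t$, the map $\varphi_{\alpha\beta}$ is $t\mapsto(t-\alpha)/(\beta-\alpha)$. These maps reduce to all affine transformations over $k$. Their commutators are therefore translations that reduce to all translations over $k$. A closed subgroup of $W$ that surjects onto $k$ equals $W$. Hence
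$$z/(1-az)\in\Sigma\quad\text{for all }a\in W.$$
It follows that the scalings $(\beta-\alpha)z$ also lie in $\Sigma$.

*Step 2: proof of (1).* By Step 1, each $1-az$ is a limit of tame units. Any series in $1+zW[[z]]$ is congruent modulo $z^r$ to $z^dQ(1/z)$, where $Q$ is monic of degree $d>r+1$. We may choose the two lowest coefficients of $Q$ so that its reduction is separable. Then $Q$ splits over $W$, and $z^dQ(1/z)$ is a product of factors $1-az$. Apply this to $w/w_1$.

*Step 3: proof of (2).* By (5.1), it suffices to show that $\Sigma\supset z+z^2W[[z]]$. We follow the usual generation argument for the Nottingham group [Ca].

Fix $r$. Let $J_i$ be the set of $e\in W/p^r$ such that the image of $\Sigma$ modulo $p^r$ contains a series $z+ez^{i+1}+\cdots$. This is an additive group, and conjugation by scalings shows that it is stable under the elements $(\beta-\alpha)^i$. These represent all of $k^\times$, so they generate $W/p^r$ additively. Thus $J_i$ is an ideal.

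We have $1\in J_1$ by Step 1. Since $p$ is odd, $\Sigma$ contains $2z-z^2$, which is the inverse of $1-(1-z)^{1/2}$. It also contains $z/2$, because $1/2\in A_2$. So it contains
$$\left(z-\frac{z^2}2\right)\circ\frac z{1-z/2}=z-\frac{z^3}4+\cdots,$$
and $1\in J_2$.

Commutators give $(i-j)J_iJ_j\subset J_{i+j}$. Hence $1\in J_3$. For $i\ge4$, one of $i-2$ and $i-4$ is prime to $p$, so $1\in J_i$ by induction. Successive approximation finishes the proof. ∎

## 6. The upper bound

**Proposition 6.1.** *If $m>c(P)$ is rational, then $\Gamma^{m-1}$ fixes every cover of type $P$.*

We join a cover to its conjugate by a family over a disk. That ramification is governed by congruences between base rings goes back to [De] and [Fo]. Our use of $p$-adic period rings is close to [Co].

**Lemma 6.2.** *Let $f:Y\to X$ be a $G$-cover whose branching indices divide $N$. Let $\Phi$ be the Fermat curve $x^N+y^N=1$, mapping to $X$ by $t=x^N$. Let $m>\max(1,c(f))$ be rational, and let $\sigma\in\Gamma^{m-1}$. Then the normalized pullbacks of $f$ and $f^\sigma$ to $\Phi$ are isomorphic $G$-torsors.*

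*Proof.* The pullbacks are étale by Abhyankar's lemma. Choose a model of the $G$-cover $f$ over a finite Galois extension $L/K_0$. Let $\pi$ be a uniformizer of $L$, with Eisenstein polynomial $E\in W[T]$.

*Step 1: a second untilt.* Let $S$ be the perfectoid closed unit disk over $C$, with ring $C\langle s^{1/p^\infty}\rangle$. Choose $p^\flat,\pi^\flat,(\sigma\pi)^\flat\in C^\flat$, and $\varpi\in C^\flat$ of valuation $m$. Let $\operatorname{Spa}(R,R^+)$ be affinoid perfectoid over $S$. In $W(R^{\flat+})$ put
$$\xi=p-[p^\flat],\qquad\tilde\pi=[\pi^\flat]+[s^\flat]\big([(\sigma\pi)^\flat]-[\pi^\flat]\big),\qquad\xi'=E(\tilde\pi).$$

The image of $\xi'$ in $R^+=W(R^{\flat+})/\xi$ is $E(\pi+s(\sigma\pi-\pi))$. By Lemma 4.1, this polynomial in $s$ has valuation at least $m$. So $\xi'=\alpha\xi+\beta[\varpi]$ for some $\alpha,\beta$. Modulo $[\pi^\flat]$ this reads $E(0)=\alpha p$. Since $p$ is not a zero divisor modulo $[\pi^\flat]$, the element $\alpha$ is a unit. Therefore
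$$(\xi,[\varpi])=(\xi',[\varpi]).\tag{6.1}$$

The element $\xi'$ is primitive of degree one. So $R'^+=W(R^{\flat+})/\xi'$ defines a perfectoid ring $R'$ with the same tilt as $R$. The categories of finite étale algebras over $R$ and $R'$ are canonically equivalent [KL, Theorems 3.6.5, 3.6.21].

By (6.1) and $m>1$, the element $p$ is a unit times $[p^\flat]$ in $R'^+$. Thus $p$ is invertible in $R'$, and $[\varpi]$ has valuation $m$ at each point. The ring $R'$ is an $L$-algebra through $\pi\mapsto\tilde\pi$. Finally, (6.1) gives a functorial isomorphism
$$R^+/[\varpi]\cong R'^+/[\varpi].\tag{6.2}$$

*Step 2: a torsor on $\Phi\times S$.* Let $U=\{v(T)\ge0,\ v(1-T^N)=0\}$, over $L$. Cover $\Phi$ by the three affinoids on which $x$, $y$ or $1/x$, respectively, takes values in $U$. On these charts $t$ equals $T^N$, $1-T^N$ or $T^{-N}$. Let $\mathcal T_1,\mathcal T_2,\mathcal T_3$ be the normalized pullbacks of $f$ to $U$ under these three maps. They are $G$-torsors.

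On each residue disk with $v(T)=0$, the three maps send a disk into a disk of the same depth. So Lemma 3.5 applies to each $\mathcal T_i$, with $c=c(f)$.

Suppose that $\operatorname{Spa}(R,R^+)\to\Phi\times S$ lands in the $i$th chart. Use (6.2) to lift the chart coordinate to an element of $R'^+$. This gives an $L$-morphism $\operatorname{Spa}(R',R'^+)\to U$. Pull back $\mathcal T_i$ and transfer the result to $R$ by tilting.

Two lifts differ by a multiple of $[\varpi]$. By Lemma 3.5 the resulting torsor is independent of the lift, up to canonical isomorphism.

Two charts meet only over $U_0=\{v(t)=v(1-t)=0\}$. There each recipe pulls back $f|_{U_0}$ along some lift of $t$, so Lemma 3.5 for $f|_{U_0}$ identifies the results. Uniqueness in that lemma makes all these identifications compatible with one another and with change of $R$.

Finite étale covers satisfy v-descent [Sc, Proposition 9.7], so we have defined a $G$-torsor on the diamond $\Phi\times S$. This diamond is the inverse limit of those attached to the rigid spaces $\Phi\times S_j$, where $S_j=\operatorname{Sp}C\langle s^{1/p^j}\rangle$. Finite étale covers of such a limit descend to a finite level, and a rigid space has the same finite étale covers as its diamond [Sc, Proposition 11.23, Lemma 15.6]. So the torsor comes from some $\Phi\times S_j$.

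*Step 3: the family is constant.* Over the points $s^\flat=0$ and $s^\flat=1$ we may take $\beta=0$. Then $R'=R$ and (6.2) is the identity. The field $L$ acts by the inclusion at the first point and by $\sigma$ at the second. The two fibers are therefore the pullbacks of $f$ and $f^\sigma$.

By relative GAGA [Kö], the torsor is algebraic on $\Phi\times\operatorname{Spec}\mathcal O(S_j)$. Since $\Phi$ is proper and the second factor is connected, the fundamental group of this product is the product of the fundamental groups [SGA1, X.1.7]. So the two fibers are isomorphic. ∎

*Proof of Proposition 6.1.* Let $Y\to X$ have type $P$. Choose a common multiple $N\ge4$ of its branching indices whose $p$-part divides the exponent of $P$. Then $\Phi\to X$ has type $P$.

Let $Y_1$ be the compositum of $Y$ and $\Phi$, and let $Y_2\to Y_1$ be the maximal abelian étale cover of exponent $\ell$. Put $G_i=\operatorname{Gal}(Y_i/X)$ and $A=\ker(G_2\to G_1)$. The cover $Y_2\to X$ has type $P$ and is étale over $\Phi$. Since $Y_1$ has genus at least $2$ and $\ell\ge3$, the group $G_1$ acts faithfully on $A=H_1(Y_1,\mathbb Z/\ell)$. So $A$ is its own centralizer in $G_2$.

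Let $\psi,\psi':\pi_1(X\setminus\{0,1,\infty\})\to G_2$ define $Y_2$ and its conjugate by $\sigma\in\Gamma^{m-1}$. By Lemma 6.2, we may assume that they agree on the normal subgroup $\Delta$ that defines $\Phi$. Then $\psi(g)^{-1}\psi'(g)$ centralizes $\psi(\Delta)\supset A$ for every $g$, and so lies in $A$. Thus $\sigma$ fixes $Y_1\to X$, and hence $Y\to X$. ∎

## 7. Proof of the main theorems

### 7.1. Fields below the generic conductor

**Proposition 7.1.** *Let $f:Y\to X$ be a $G$-cover of type $P$, and put $c=c(f)$. Assume that $p$ is odd or that $f$ is the cover $y^{p^n}=t$. Let $L/K_0$ be finite Galois with $h_L+1<c$.*

*Then there is a cover of type $P$ such that every $\sigma\in\Gamma^0$ fixing it acts trivially on $L$. Its group is solvable if $G$ is.*

*Proof.* Take $Z$, $a$, $m_1$ from Lemma 3.6. Choose a residue disk $\mathbb D$, not containing $0$, $1$ or $\infty$, which is exceptional neither for that lemma nor for Definition 3.4. Let $\mathbb E$ be as in the lemma.

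The disk $\mathbb D$ contains a root of unity $\zeta\ne1$ of order $M$ prime to $p$. The series $w_1=\zeta(1-z)^{1/M}$ maps the open unit $z$-disk isomorphically onto $\mathbb D$. We use it to regard $z$ as a function on $\mathbb D$ and on $\mathbb E$.

*Step 1: the disks.* Let $\pi$ be a uniformizer of $L$, with Eisenstein polynomial $E$. Choose rational numbers $m$ and $\rho$ with
$$\max(h_L+1,\ m_1,\ c-\tfrac12)<m<c,\qquad0<3\rho<c-m.$$
Let $D_0$ be the component of $\{v(E)\ge m\}$ containing $\pi$. By Lemma 4.1 it contains no other root of $E$. It does not contain $0$, since $m>1$.

Let $q$ be a power of $p$, and let $z_0^q=\pi$. Put $D'=\{v(z-z_0)\ge\rho\}$. On $D'$ we have
$$v(z^q-\pi)\ge\min_{1\le i\le q}\big(v(q)-v(i)+i\rho\big),$$
and the right side tends to infinity with $q$. Fix $q$ so large that the right side exceeds $c$ and that $v(\pi)/q<\rho$. Then $v(E(z^q))>c$ on $D'$.

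Let $D$ be the component of $\{v(E(z^q))\ge m\}$ containing $z_0$. It is a closed disk containing $D'$, and $z\mapsto z^q$ maps it onto $D_0$. At every point of $D$ we have $v(z)=v(\pi)/q<\rho$.

Choose $z_1\in D$ with $v(E(z_1^q))=m$, and put $D''=\{v(z-z_1)\ge\rho\}\subset D$. Let $B$ be a component of the preimage of $D''$ in $\mathbb E$. It is a closed disk mapping onto $D''$.

*Step 2: the function $w_2$.* On $B$, consider $F=az^2E(z^q)$. Both $F$ and $zF$ have valuation at least $\Lambda-c+m>\Lambda/2$. Let $y_1\in B$ lie over $z_1$. Then
$$(z-z_1)F(y_1)=\big(zF-z_1F(y_1)\big)-z\big(F-F(y_1)\big).$$
The left side has valuation $\rho+(\Lambda-c)+2v(z_1)+m<\Lambda$. So $F$ and $zF$ cannot both satisfy the conclusion of Lemma 2.1. Hence there are $b\in W$ and $j\in\{2,3\}$ such that $1+abz^jE(z^q)$ is not a $p$th power on $B$.

Apply Proposition 5.1 to $w=w_1+bz^jE(z^q)$, using part (2) if $p$ is odd. Since $D$ is a closed disk inside the open unit disk, we can choose $w_2$ with $v(w_2-w)>c$ on $D$. Put $\delta=w_2-w_1$. Then:

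- (a) $v(\delta)\ge m$ on $D$;
- (b) $v(\delta)>c$ on $D'$;
- (c) $1+a\delta$ is not a $p$th power on $B$.

*Step 3: a point of positive genus.* Let $D_1$ be the component of $w_1^*Y$ over $D$ into which $B$ maps. It is a closed disk by Lemma 3.1. Let $D_1'\subset D_1$ be a component over $D'$. Let $D_1''\subset D_1$ be the component over $D''$ into which $B$ maps. By Lemma 3.1 (2), these two subdisks have the same depth.

Let $V$ be a component of the pullback of $w_2^*Y$ to $D_1$. By (a), $w_2(D)\subset\mathbb D$. So $V\to D_1$ is an étale Galois cover whose group is a $p$-group.

By (b) and Lemma 3.5, the torsors $w_1^*Y$ and $w_2^*Y$ are isomorphic over $D'$. The first becomes trivial on $D_1$. So $V$ splits over $D_1'$.

Suppose that $V$ also split over $D_1''$. A section would give a map $B\to\mathbb E\times Y^{\rm an}$ whose two components have $t$-coordinates $w_1$ and $w_2$. By (a) and Lemma 3.6, $1+a\delta$ would be a $p$th power on $B$. This contradicts (c).

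So $V$ splits over exactly one of two subdisks of equal depth. By Lemma 3.1 (3), it is not a disk. By Lemma 3.3, it has a point of positive genus. Let $x\in D$ be the image of that point.

*Step 4: the global cover.* Now view $D$ as a subset of $X^{\rm an}$ through $t=1/z$. Let $X'\to X$ be a solvable prime-to-$p$ cover on which $w_1$ and $w_2$ are defined.

Every conjugate of $w_1$ or $w_2$ maps the complement of the cusps of $X'$ into the étale locus of $f$. This follows from Proposition 5.1 (2) if $p$ is odd. For the cover $y^{p^n}=t$, part (1) is enough.

Let $\tilde Y$ be the compositum over $X'$ of the pullbacks of $Y$ along all these conjugates. Then $\tilde Y$ is a cover of $X$. Its group has a normal subgroup that embeds in a power of $G$, with quotient $\operatorname{Gal}(X'/X)$. So it has type $P$, and it is solvable if $G$ is.

The series $w_1,w_2$ embed $D$ in the curve with function field $C(t,w_1,w_2)$. Hence $V$ is an analytic domain in a curve dominated by $\tilde Y$. So $\tilde Y$ has a point of positive genus above $x$.

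Form $\tilde Y'$ as in Lemma 4.2, and suppose that $\sigma\in\Gamma^0$ fixes $\tilde Y'\to X$. Then $\sigma$ fixes $x$, and therefore fixes its image in $D_0$ under $z\mapsto z^q$. As $\sigma$ permutes the components of $\{v(E)\ge m\}$, we get $\sigma D_0=D_0$. Thus $\sigma\pi=\pi$. ∎

*Proof of Theorem 1.2.* Put $u(P)=c(P)-1$. Part (1) is Proposition 6.1.

For (2), choose $f$ of type $P$ with $c(f)>h_L+1$. Let $H\subset\Gamma$ be the subgroup fixing all covers of type $P$. The cover $y^M=t$, with $p\nmid M$, has field of moduli $\mathbb Q_p(\mu_M)$. So $H\subset\Gamma^0$. Proposition 7.1, applied to the Galois closure of $LK_0$, shows that $H$ acts trivially on $L$.

Hence $L$ lies in the compositum of the fields of moduli of finitely many covers of type $P$. The compositum of these covers is the required cover. ∎

### 7.2. Fields at the threshold

Put $u=n-1+\frac1{p-1}$. In this subsection, $H\subset\Gamma$ is the subgroup fixing all solvable covers of type $\mathbb Z/p^n$.

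As above, $H\subset\Gamma^0$. Proposition 7.1 for the cover $y^{p^n}=t$ shows that $H$ acts trivially on every field of conductor less than $u$. Hence
$$H\subset\bigcap_{u'<u}\Gamma^{u'}=\Gamma^u.$$
In particular, $H$ fixes $\mu_{p^n}$.

**Lemma 7.2.** *The group $H$ fixes $b^{1/p^n}$ for every $b\in1+pW$.*

*Proof.* Let $\mathcal B\subset W^\times$ be the group of elements whose $p^n$th roots are fixed by $H$. It contains the $p^n$th powers, and hence the Teichmüller representatives.

Let $\eta\in k\setminus\{0,1\}$, and choose $M$ prime to $p$ with $\eta^M=1$. The equations $x^M=t$ and $y^{p^n}=1-x$ have a solvable Galois closure of type $\mathbb Z/p^n$. By Lemma 4.2, each $\sigma\in H$ has a lift to this curve that fixes all cusps. The lift preserves the divisor of $y$, so it multiplies $y$ by a constant. Hence $\sigma$ fixes the ratio of the values of $y$ at cusps over $x=[\eta]$ and $x=0$. This shows that $1-[\eta]\in\mathcal B$.

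Let $Q(T)=(T^p+1-(T+1)^p)/p$, which is nonconstant modulo $p$. Addition of Witt vectors gives
$$\frac{1-[\eta]}{[1-\eta]}\equiv1-p\left[Q\Big(\frac\eta{1-\eta}\Big)^{1/p}\right]\pmod{p^2}.$$
The bracketed element takes almost all values in $k$. So $\mathcal B\cap(1+pW)$ surjects onto $(1+pW)/(1+p^2W)$.

We have $1+p^2W=(1+pW)^p$. This holds for $p=2$ as well, because $k$ is algebraically closed. Since $\mathcal B$ contains the $p^n$th powers, it contains $1+pW$. ∎

**Proposition 7.3.** *The group $H$ acts trivially on every finite extension $L/\mathbb Q_p$ with $h_L\le u$.*

*Proof.* We may assume that $L$ is Galois and contains $\mu_{p^n}$. Let $\mathbb F_q$ be its residue field. Let $L'$ be generated over $L$ by the $p^n$th roots of $1+p[\alpha]$, for $\alpha\in\mathbb F_q$. Then $L'/\mathbb Q_p$ is Galois, and it has conductor $u$ by (4.1).

Let $A$ be the image of $\Gamma^u$ in $\operatorname{Gal}(L'/\mathbb Q_p)$. It is the last nontrivial ramification group. So it embeds equivariantly in a line $\mathfrak m^i/\mathfrak m^{i+1}$ over the residue field of $L'$ [Se, IV, §2].

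Choose $\phi\in\operatorname{Gal}(L'/L)$ inducing the $q$th power map on that residue field. Since $\phi$ is semilinear, it fixes at most $q$ elements of the line. The kernel and cokernel of $\phi-1$ on $A$ have the same order. Hence $A$ has at most $q$ characters that are invariant under $\phi$.

The Kummer characters of the $q$ elements $1+p[\alpha]$ are defined on the Galois group of $L'$ over $\mathbb Q_p(\mu_{q-1},\mu_{p^n})$. This group contains both $A$ and $\phi$. So their restrictions to $A$ are $\phi$-invariant. By (4.1) the restrictions are distinct. They are therefore all of the $\phi$-invariant characters of $A$, and by Lemma 7.2 they are trivial on $H$.

A character of $A$ that factors through its image in $\operatorname{Gal}(L/\mathbb Q_p)$ is $\phi$-invariant, because $\phi$ is trivial on $L$. So $H$ has trivial image in $\operatorname{Gal}(L/\mathbb Q_p)$. ∎

*Proof of Theorem 1.1 and Corollary 1.3.* Necessity in Theorem 1.1 follows from (3.1) and Proposition 6.1. So does Corollary 1.3 (2), on taking $P$ to be a $p$-Sylow subgroup of $G$.

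Conversely, let $h_L\le u$. By Proposition 7.3, $L$ lies in the compositum of the fields of moduli of finitely many solvable covers of type $\mathbb Z/p^n$. The compositum of these covers is solvable. It has type $P$, since $\mathbb Z/p^n$ embeds in $P$.

By compactness, $\sigma$ acts on $\Pi_n$ by an inner automorphism exactly when it fixes every cover of type $\mathbb Z/p^n$. By Theorem 1.1 this holds exactly when $\sigma\in\Gamma^{u+}$, which is Corollary 1.3 (1). ∎

## 8. Further questions

**Question 8.1.** Does Theorem 1.2 (2) hold for $p=2$?

Theorem 1.1 and the upper bound hold for $p=2$. The only missing ingredient is Proposition 5.1 (2), whose proof inverts $2$. It would be enough to approximate the particular series used in Step 2 of Proposition 7.1.

**Question 8.2.** Is there a group-theoretic formula for $u(P)$? Do all fields of conductor exactly $u(P)$ occur?

Suppose that $P$ has exponent $p^e$ and that its subgroups of index at most $p^n$ intersect trivially. Then §3.2 gives
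$$e-1+\tfrac1{p-1}\le u(P)\le n-1+\tfrac1{p-1}.$$
Theorem 1.1 answers both questions when $e=n$.
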